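\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks[3]

\begin{document}
\title{GCD sums and the spectrum of critical GCD matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_k$ be the $k$th largest eigenvalue of the matrix $(\gcd(m,n)/\sqrt{mn})$, where $m$ and $n$ run through an arbitrary set of $N$ positive integers. The maximal size of $\lambda_1+\cdots+\lambda_k$ is determined up to an absolute constant factor for all $1\le k\le N$, and that of $\lambda_k$ for $k\le N/\log N$. An explicit asymptotic formula for the maximal size of $\log\lambda_k$ follows whenever $N/k\to\infty$. The case $k=1$ sharpens the bounds for GCD sums of Bondarenko--Seip and de la Bret\`eche--Tenenbaum. G\'al's theorem, with its sharp constant, appears as the second moment of the same spectrum.
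\end{abstract}
\maketitle

\section{Introduction}

The greatest common divisor (GCD) sums
\begin{equation}\label{gcda}
\frac1N\sum_{m,n\in A}\frac{(\gcd(m,n))^{2\alpha}}{(mn)^{\alpha}},
\end{equation}
with $A$ a set of $N$ positive integers, come from metric diophantine approximation. For $\alpha=1$, G\'al \cite{G} found that their maximal order is\footnote{We write $\log_j$ for the $j$th iterate of the logarithm and take $N\ge16$. Implied constants are absolute unless otherwise stated.} $(\log_2N)^2$, and Lewko and Radziwi\l\l\ \cite{LR} found the asymptotic constant. Let $\Gamma(N)$ be the supremum of \eqref{gcda} in the critical case $\alpha=1/2$. After work of Dyer and Harman \cite{DH} and of Aistleitner, Berkes, and Seip \cite{ABS}, Bondarenko and Seip \cite{BS1} proved that
\begin{equation}\label{BS}
\Gamma(N)\ll\exp\left(C\sqrt{\frac{\log N\log_3N}{\log_2N}}\right)
\end{equation}
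with $C<7$. They showed in \cite{BS2} that the triple logarithm is needed. De la Bret\`eche and Tenenbaum \cite{BT} then proved that the right constant is $2\sqrt2+o(1)$; see \cite{HM} for a recent account.

Write $\lambda_1(A)\ge\cdots\ge\lambda_N(A)>0$ for the eigenvalues of $G_A:=(\gcd(m,n)/\sqrt{mn})_{m,n\in A}$, and set
\[
\Lambda(N,k):=\sup_{|A|=N}\lambda_k(A),\qquad
\Sigma(N,k):=\sup_{|A|=N}\frac{\lambda_1(A)+\cdots+\lambda_k(A)}{k}.
\]
Thus $\Sigma(N,k)$ is the best constant in the inequality
\begin{equation}\label{ortho}
\sum_{i=1}^k\sum_{m,n\in A}c_i(m)\overline{c_i(n)}\,\frac{\gcd(m,n)}{\sqrt{mn}}\le k\,\Sigma(N,k)
\end{equation}
for orthonormal vectors $c_1,\dots,c_k$. By \cite[Theorem 5]{ABS},
\begin{equation}\label{ABS}
\Gamma(N)\le\Lambda(N,1)\ll(\log N)\max_{n\le N}\Gamma(n),
\end{equation}
so that \eqref{BS} amounts to a bound in the case $k=1$ of \eqref{ortho}. Our aim is to replace it by the optimal bound for every $k$. Throughout the paper,
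\[
L:=\log N,\qquad R:=\log\frac Nk,\qquad V:=\log\frac{\log L}{\log R}+\frac{2\log_2L}{\log L},
\]
the last quantity being used only when $R$ is large.

\begin{theorem}\label{main}
As $N/k\to\infty$, we have
\[
\log\Lambda(N,k)\sim\log\Sigma(N,k)\sim
\begin{cases}2\sqrt{RV}-V,& R\ge V,\\ R,& R\le V.\end{cases}
\]
\end{theorem}

For $k=1$ this is the theorem of \cite{BT}. For $k=\lfloor N^\theta\rfloor$ with $0<\theta<1$, the constant $2\sqrt2$ is replaced by $2\sqrt{2(1-\theta)}$. Much further down the spectrum, when $k\asymp N/(\log_2N)^a$ with $a\ge1$, we get $\Lambda(N,k)=(\log_2N)^{2\sqrt a-1+o(1)}$.

Theorem~\ref{main} comes from two results that estimate $\Sigma(N,k)$ itself rather than its logarithm. Theorem~\ref{order} below says that, for $k\le N/\log N$, both $\Lambda(N,k)$ and $\Sigma(N,k)$ agree with an optimized Euler product \emph{up to an absolute constant factor}. Theorem~\ref{bulk} gives an asymptotic formula for $\Sigma(N,k)$ for all remaining $k$. Together they determine the order of the best constant in \eqref{ortho} in the whole range $1\le k\le N$. We record two special cases.

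\begin{corollary}\label{cor1}
We have
\[
\Gamma(N)=\exp\sqrt{\frac{8\log N\,(\log_3N+O(1))}{\log_2N}}.
\]
\end{corollary}

\begin{corollary}\label{cor2}
Let $\gamma_0$ be Euler's constant and $d_r$ the generalized divisor function. For fixed real $r\ge1$, as $N\to\infty$,
\[
\sup_{|A|=N}\frac1N\sum_{j=1}^N\lambda_j(A)^r\sim a_r\,(e^{\gamma_0}\log_2N)^{r^2-r},\qquad
a_r:=\prod_p\Big(1-\frac1p\Big)^{r^2}\sum_{j\ge0}\frac{d_r(p^j)^2}{p^j}.
\]
\end{corollary}

Here $a_r$ is the arithmetic factor in the moment conjectures for the Riemann zeta function. Since $N^{-1}\tr G_A^2$ equals \eqref{gcda} with $\alpha=1$, the case $r=2$ is the theorem of G\'al and Lewko--Radziwi\l\l.

Earlier work on the higher eigenvalues of related matrices has mainly concerned special sets, such as the first $N$ integers \cite{Hi,HP}, or limit theorems of Szeg\H o type \cite{NP}. Our proofs make no use of complete sets. The upper bound follows the hypercontractive approach to small sets in product spaces, as in \cite{AG}, with Schatten norms and a tensorization argument of King \cite{K}. The main work is to show that this bound loses only a constant factor. We do this by cutting sets of integers out of the extremal weights for the individual primes, without knowing these weights explicitly.

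Theorems~\ref{order} and~\ref{bulk} are stated in the next section. Section~\ref{tensor} contains the upper bound, Section~\ref{euler} evaluates the Euler product, and Section~\ref{weights} studies the extremal weights. The theorems are proved in Sections~\ref{proof2}--\ref{proof1}, and Section~\ref{remarks} says what is left unproved.

\section{Statement of the sharp estimates}\label{statement}

We identify an integer with the vector of exponents in its prime factorization. Then $G_A$ is a principal submatrix of a finite tensor product of the matrices
\[
K_p:=\big(p^{-|x-y|/2}\big)_{x,y\in\Z}.
\]
As in \cite{ABS}, we use that $K_p$ is the Toeplitz matrix of the Poisson kernel
\[
P_p(z):=\frac{1-1/p}{|1-z/\sqrt p|^2},\qquad |z|=1.
\]
We have $1/6\le P_p\le6$. The matrix $K_p-\Id$ has nonnegative entries and row sums at most $7/\sqrt p$. Integrals over circles and tori are taken with respect to normalized Haar measure.

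A \emph{weight} is a nonnegative, nonzero function of finite support, regarded also as a diagonal matrix. We write $\|\cdot\|_r$ for the usual norm of a function, and $\|T\|_r:=(\tr T^r)^{1/r}$ for a matrix $T\ge0$. For $1\le s<r<\infty$, set
\[
T_p(w):=w^{1/2}K_pw^{1/2},\qquad \kappa_p(s,r):=\sup_w\frac{\|T_p(w)\|_r}{\|w\|_s}\ge1,
\]
where $w$ runs over the weights on $\Z$, and define
\[
Z(N,k):=\inf_{1\le s<r<\infty}N^{1/s}k^{-1/r}\prod_p\kappa_p(s,r).
\]

\begin{theorem}\label{order}
We have $\Lambda(N,k)\le\Sigma(N,k)\le Z(N,k)$ for $1\le k\le N$, and
\[
\Lambda(N,k)\gg Z(N,k)\qquad\text{for }1\le k\le N/\log N.
\]
\end{theorem}

For larger $k$ the answer is given by the random Euler product $F_y(z):=\prod_{p\le y}P_p(z_p)$. For $0<u\le1$, put $F_y^{**}(u):=u^{-1}\sup\int_EF_y$, the supremum being over sets $E$ of measure $u$.

\begin{theorem}\label{bulk}
As $N\to\infty$, we have, uniformly in the stated ranges,
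\begin{align}
\Sigma(N,k)&\sim F_L^{**}(k/N),&& N/\log N\le k\le N,\label{bulk1}\\
\sup_{|A|=N}\|G_A\|_r&\sim N^{1/r}\|F_L\|_r,&& 1\le r\le\sqrt{\log L}.\label{bulk2}
\end{align}
\end{theorem}

\section{Tensor products, boxes, and replication}\label{tensor}

The Lieb--Thirring trace inequality \cite{LT} states that
\begin{equation}\label{LT}
\|X^{1/2}BX^{1/2}\|_r^r=\|B^{1/2}XB^{1/2}\|_r^r\le\tr(X^rB^r)
\end{equation}
for matrices $X,B\ge0$ and $r\ge1$. By taking strong limits, it extends to bounded $X$ and $B$ of finite rank. If $X=K\otimes\Id$, where $K$ is Toeplitz with symbol $F\ge0$, and $B$ is block diagonal with respect to the first factor, it gives
\begin{equation}\label{LT2}
\|X^{1/2}BX^{1/2}\|_r\le\|F\|_r\|B\|_r.
\end{equation}
In particular $\|T_p(w)\|_r\le\|P_p\|_r\|w\|_r$. Since Schatten norms decrease with the exponent, $\kappa_p(s,r)\le\|P_p\|_s$.

The following lemma is a case of King's multiplicativity theorem \cite{K}. We include the short proof.

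\begin{lemma}\label{king}
Let $\cP$ be a finite set of primes, $K=\bigotimes_{p\in\cP}K_p$, and $w$ a weight on $\Z^{\cP}$. Then $\|w^{1/2}Kw^{1/2}\|_r\le\|w\|_s\prod_{p\in\cP}\kappa_p(s,r)$.
\end{lemma}

\begin{proof}
Write $K=K_p\otimes K'$ and $w_x=w(x,\cdot)$. Put $B_x=K'^{1/2}w_xK'^{1/2}$ and $u(x)=\|B_x\|_r=\|w_x^{1/2}K'w_x^{1/2}\|_r$. Let $C=\bigoplus_x B_x/u(x)$, with zero blocks where $u(x)=0$. The matrix $w^{1/2}Kw^{1/2}$ has the same nonzero eigenvalues as $C^{1/2}(T_p(u)\otimes\Id)C^{1/2}$. Each nonzero block of $C^r$ has trace one, so \eqref{LT} gives
\[
\|w^{1/2}Kw^{1/2}\|_r\le\|T_p(u)\|_r\le\kappa_p(s,r)\|u\|_s.
\]
The lemma follows by induction on $|\cP|$.
\end{proof}

For real $0<k\le|A|$, put
\[
\sigma(A,k):=k^{-1}\max\{\tr(G_AQ):\ 0\le Q\le\Id,\ \tr Q=k\}.
\]
This is the mean of the $k$ largest eigenvalues, the last one being counted fractionally. H\"older's inequality and Lemma~\ref{king} with $w=1_A$ yield
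\begin{equation}\label{upper}
\sigma(A,k)\le k^{-1/r}\|G_A\|_r\le|A|^{1/s}k^{-1/r}\prod_p\kappa_p(s,r),
\end{equation}
which is the upper bound in Theorem~\ref{order}.

Two simple constructions will be used for lower bounds. The first is \emph{replication}. Given $A'$ and an integer $n\le N/|A'|$, let $A$ consist of $n$ dilates of $A'$ by distinct large primes, together with $N-n|A'|$ further large primes. Then $\sigma(A,nk)\ge\sigma(A',k)$. Moreover, $G_A$ is as close as we wish to the direct sum of $n$ copies of $G_{A'}$ and an identity matrix.

The second goes back to G\'al. Let $K_{p,m}$ be the restriction of $K_p$ to the box $\{0,\dots,m-1\}$, and let $f_z=m^{-1/2}(z^x)_{0\le x<m}$. Then $m\int f_zf_z^*=\Id$ and
\begin{equation}\label{fejer}
\langle K_{p,m}f_z,f_z\rangle=\sum_{|j|<m}\Big(1-\frac{|j|}m\Big)p^{-|j|/2}z^j=P_p(z)\,e^{O(1/(m\sqrt p))}.
\end{equation}
Jensen's inequality in one direction and \eqref{LT2} in the other give
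\begin{equation}\label{box}
\|K_{p,m}\|_r=m^{1/r}\|P_p\|_r\,e^{O(1/(m\sqrt p))}\qquad(r\ge1).
\end{equation}
We also need the estimate
\begin{equation}\label{taylor}
\log\big(m^{-1/s}\|K_{p,m}\|_s\big)=\frac{s-1}p+O\Big(\frac s{mp}+\frac{s^2}{p^{3/2}}\Big)\qquad(1\le s\le\sqrt p).
\end{equation}
To see it, write the eigenvalues as $1+\nu$. The mean of $\nu$ is $0$, the mean of $\nu^2$ is $2/p+O(1/(mp)+p^{-2})$, and $(1+\nu)^s=1+s\nu+\binom s2\nu^2+O(s^3p^{-3/2})$. By \eqref{box}, the case $m=\infty$ of \eqref{taylor} evaluates $\log\|P_p\|_s$. Using $0\le\log\|P_p\|_r\le7/\sqrt p$ for $p<r^2$, we obtain
\begin{equation}\label{moments}
\log\|F_y\|_r=(r-1)\log_2y+O(r\log_2(3r))\qquad(y\ge3,\ 1\le r\le\sqrt y).
\end{equation}

\section{Three lemmas on the Euler product}\label{euler}

With a pair $s<r$ we associate
\[
\eps:=\frac1s-\frac1r,\qquad Y:=\frac s\eps>s^2,\qquad\Phi:=\sum_p\log\kappa_p(s,r).
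\]
Thus $\log Z(N,k)=\inf(\eps L+R/r+\Phi)$. The number $Y$ separates two regimes. Below $Y$, boxes are good enough for our purposes. Above $Y$, good weights are concentrated at one point.

\begin{lemma}\label{large}
Let $s\ge2$, and suppose that $\ell:=\log(p/Y)$ exceeds a sufficiently large absolute constant $\ell_0$. Then
\[
\log\kappa_p(s,r)=\frac{2s}{p\ell}\left(1+O\Big(\frac{\log\ell}\ell+\min\Big(1,\frac\ell s\Big)\Big)\right).
\]
\end{lemma}

\begin{proof}
For the upper bound, let $T=T_p(w)$ satisfy $\|T\|_r\ge\|w\|_s$. We may assume that $w(0)=\max w=1$. Put $a=\sum_{x\ne0}w(x)^s$ and $r_1=\min(r,2s)$. Since $1/s-1/r_1\ge\eps/2$,
\[
1\le\|T\|_{r_1}/\|w\|_s\le\|P_p\|_{r_1}(1+a)^{-\eps/2}.
\]
By \eqref{taylor}, this forces $a\ll s/(p\eps)=e^{-\ell}$.

Delete the row and column with index $0$ from $T$ to get $T'$, and let $v$ be the off-diagonal part of that column. By \eqref{LT2} and \eqref{taylor}, $\tr T'^s\le a+O(as^2/p)$. Hence the eigenvalues of $T'$ and the numbers $w(x)$, $x\ne0$, are at most $\beta=e^{-(\ell-C)/s}$, with $C$ absolute. The largest eigenvalue $\tau\ge1$ of $T$ therefore satisfies
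\[
\tau-1=\langle(\tau-T')^{-1}v,v\rangle\le\frac{2\beta}{(p-1)(1-\beta)}\le\frac{2s}{(p-1)(\ell-C)}.
\]
By interlacing, $\tr T^s\le\tau^s+\tr T'^s$. Thus $\|T\|_r^s/\|w\|_s^s\le\tau^s(1+O(e^{-\ell}s^2/p))$, which gives the upper bound.

For the lower bound we may assume that $\ell\le s$. Put $\ell'=\ell+3\log\ell$, redefine $\beta=e^{-\ell'/s}$, and take $w=(\beta,1,\beta)$ on $\{-1,0,1\}$. On even vectors, $T=T_p(w)$ acts as
\[
\begin{pmatrix}1&\sqrt{2\beta/p}\\ \sqrt{2\beta/p}&\beta(1+1/p)\end{pmatrix}.
\]
So $T$ has an eigenvalue $1+g$ with $g>0$ and $g(g+\ell'/s)\ge2\beta/p$. With $g_0=2s/(p\ell')$, this implies
\[
g\ge\frac{\beta g_0}{1+sg_0/\ell'}=g_0\big(1+O(\ell/s+e^{-\ell})\big).
\]
The other two eigenvalues have sum $2\beta-g$. Pairing the eigenvalues with $(1,\beta^{r-1},\beta^{r-1})$, we get from H\"older's inequality
\[
\|T\|_r\|w\|_r^{r-1}\ge\|w\|_r^r+g(1-\beta^{r-1}).
\]
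As $\beta^{r-1}\ll e^{-\ell}$, we have $\log(\|T\|_r/\|w\|_r)\ge g_0(1-O(\ell/s+e^{-\ell}))$. Finally, the derivative of $\log\|w\|_q$ with respect to $1/q$ is the entropy of the probability vector proportional to $w^q$. For $q\ge s$ this entropy is $O(\ell'e^{-\ell'})$. Hence $\log(\|w\|_s/\|w\|_r)\ll\eps e^{-\ell}/\ell^2=s/(p\ell^2)$, which completes the proof.
\end{proof}

For $s\ge2$, define
\[
U=U(s,Y):=\log\frac{\log Y}{\log s^2}+\frac{2\log_2Y}{\log Y}.
\]
This function increases with $Y$. In particular $U\ge(\log_2s^2)/\log s$.

\begin{lemma}\label{product}
For $s\ge2$, we have $\Phi=(s-1)U+O(s/\log s)$. In particular, $\Phi\sim sU$ as $s\to\infty$, uniformly in $r$.
\end{lemma}

\begin{proof}
The primes $p\le s^2$ contribute $O(s/\log s)$, since $\log\kappa_p\le7/\sqrt p$. For $s^2<p\le Y$, take $m=\lceil Y/p\rceil$. By the inequality between power means,
\[
m^{-\eps}\,m^{-1/s}\|K_{p,m}\|_s\le m^{-1/s}\|K_{p,m}\|_r\le\kappa_p\le\|P_p\|_s.
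\]
Hence \eqref{taylor} gives $\log\kappa_p=(s-1)/p+O(s^2p^{-3/2}+\eps\log(2Y/p))$. By the estimates of Chebyshev and Mertens, these primes contribute $(s-1)\log(\log Y/\log s^2)+O(s/\log s)$. The primes $Y<p\le e^{\ell_0}Y$ contribute $O(s/\log Y)$.

For the remaining primes we use Lemma~\ref{large}. If $g$ decreases to zero, partial summation gives
\[
\sum_{p>e^{\ell_0}Y}\frac{g(\log(p/Y))}p=\int_{\ell_0}^\infty\frac{g(\ell)\,d\ell}{\ell+\log Y}+O\Big(\frac{g(\ell_0)}{\log Y}\Big).
\]
For $g(\ell)=1/\ell$ this is $(\log_2Y+O(1))/\log Y$. For $g(\ell)=\ell^{-2}\log\ell$ it is $O(1/\log Y)$, and for $g(\ell)=1/\max(\ell,s)$ it is $O((\log s)/s)$. The lemma follows.
\end{proof}

Now let $N\to\infty$ with $\log L\le R\le L$, and put $s_0:=\sqrt{R/V}$. Note that $\log R\asymp\log L$ if $V<1$, and that $V\ll\log_2L$ always. From this and $\log L/\log R\le L/R$ we get
\begin{equation}\label{facts}
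\begin{gathered}
V\log R\to\infty,\qquad|\log V|=o(\log R),\qquad RV\ll L,\\
(\log L)^{1/3}\le s_0=o(\sqrt{L\log L}),\qquad\log_2L=o(\sqrt{RV}).
\end{gathered}
\end{equation}

\begin{lemma}\label{optimize}
Let $\log L\le R\le L$ and $s\ge2$, and set
\[
\Theta:=\eps L+\frac Rr+sU=\frac Rs+s\Big(\frac{\log k}Y+U\Big).
\]
If $s=s_0$ and $Y=L\log L$, then $\Theta\sim2\sqrt{RV}$. If $\Theta\le5\sqrt{RV}$, then $s\asymp s_0$ and $\Theta\ge(2-o(1))\sqrt{RV}$. Consequently, $\log Z(N,k)\sim2\sqrt{RV}$.
\end{lemma}

\begin{proof}
By \eqref{facts},
\[
U(s_0,L/V)=\int_{\log R}^{\log L}\frac{dt}{t-\log V}+\frac{2\log_2(L/V)}{\log(L/V)}\sim V.
\]
So for $s\gg s_0$ and $Y\gg L/V$, the mean value theorem gives
\begin{equation}\label{U}
U=(1+o(1))V+O\Big(\frac{|\log(YV/L)|}{\log L}+\frac{|\log(s/s_0)|}{\log R}\Big).
\end{equation}
The first assertion follows, since $V\log L\to\infty$.

Suppose that $\Theta\le5\sqrt{RV}$, and put $\theta=s/s_0$. The term $R/s$ shows that $\theta\gg1$. The term $sU\gg s/\log s$ shows first that $\log s\ll\log R$ and then that $\theta\ll V\log R$. Also $Y\gg(\log k)/V$ and $Y>s^2\gg R/V$, whence $Y\gg L/V$. As $U$ increases with $Y$, \eqref{U} gives $U\ge(1-o(1))V$. Thus $\Theta\ge(1/\theta+(1-o(1))\theta)\sqrt{RV}$, which proves the second assertion.

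The last assertion follows from Lemma~\ref{product}, because $\eps L+R/r+\Phi\le3\sqrt{RV}$ forces $s\ge s_0/3\to\infty$.
\end{proof}

\section{Two lemmas on extremal weights}\label{weights}

Let $2\le s<r$, let $K$ be a finite tensor product of the $K_p$, and let $w$ be a weight with $\|w\|_s=1$. In this section all matrices are restricted to the support of $w$. Let $T=w^{1/2}Kw^{1/2}$ have eigenvalues $\tau_j>0$ and real orthonormal eigenvectors $\psi_j$, and put $\rho_j=\tau_j^r/\tr T^r$. Borrowing a device from \cite{NS}, we choose a point $x$ and an index $j$ at random with
\[
\PP(x,j):=\rho_j\psi_j(x)^2.
\]
We consider the random variables
\[
I:=-s\log w(x)\ge0,\qquad J:=-\log\rho_j\ge0,\qquad\xi:=\Big(\eps I,\ \frac{I-J}r\Big).
\]
Eventually $I$ will play the role of $\log N$, and $J$ that of $\log k$. We also put $\Delta(x,y):=\log(w(x)/w(y))$ and
\[
\varphi(\theta):=\frac{\tr(w^{i\theta}Tw^{-i\theta}T^{r-1})}{\tr T^r}=\frac1{\tr T^r}\sum_{x,y}T(x,y)T^{r-1}(x,y)\cos(\theta\Delta(x,y)).
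\]
Positivity and H\"older's inequality show that $0\le\varphi\le1=\varphi(0)$. For a tensor product of weights, with the product eigenbasis, $\PP$ is a product measure, the variables $I,J,\xi$ add, and the functions $\varphi$ multiply.

\begin{lemma}\label{extremal}
Suppose that $w$ maximizes $\|T_p(w)\|_r$ among the weights on $\{0,\dots,p-1\}$ with $\|w\|_s=1$. Put $\delta=p^{-1}\min(1,(\log p)/s)+p^{-3}$. Then
\begin{itemize}
\item[(i)] $\PP(x)=w(x)^s$ and $\E(I-J)\ge0$;
\item[(ii)] $\E|\xi|^2\ll1/p$ and $\E|\xi|^4\ll\delta$;
\item[(iii)] $1-\varphi(\theta)\ll(1+\theta^2)\delta$ for all real $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Differentiating $\log(\|T\|_r/\|w\|_s)$ with respect to $\log w(x)$, we get
\[
w(x)^s=T^r(x,x)/\tr T^r=\PP(x).
\]
Hence $\E(e^{J-I}\mid x)=\sum_j\psi_j(x)^2=1$, and Jensen's inequality gives $\E(I-J\mid x)\ge0$.

(ii) Put $D=K_p-\Id$ and $u=w^{1/2}\psi_j$. The eigenvalue equation reads $Du=(\tau_j/w-1)u$, and $\|u\|_2^2\le6\langle K_pu,u\rangle=6\tau_j$. Therefore
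\[
\sum_x\frac{(\tau_j-w(x))^2}{\tau_jw(x)}\psi_j(x)^2=\frac{\|Du\|_2^2}{\tau_j}\ll\frac1p.
\]
Thus the variable
\[
X:=\log\frac{\tau_j}{w(x)}=\log\|T\|_r+\eps I+\frac{I-J}r
\]
satisfies $\E(e^X+e^{-X}-2)\ll1/p$, and so $\E(X^2+X^4)\ll1/p$. Since $\|T\|_r\ge1$, the proof of (i) gives
\[
0\le\eps I\le\log\|T\|_r+\eps I\le\E(X\mid x).
\]
It follows that $\E(|\xi|^2+|\xi|^4)\ll1/p$.

To improve the fourth moment, note that $x$ and $j$ take at most $p$ values each. Hence $\PP(I>t)$ and $\PP(J>t)$ are at most $pe^{-t}$. Also $|\xi|\le(I+J)/s$. Treating the event $\max(I,J)>5\log p$ separately, we get $\E|\xi|^4\ll((\log p)/s)^2\,\E|\xi|^2+p^{-3}$. This proves (ii).

(iii) Put $f=w^{s/2}$ and $H=w^{1/2}T^{r-1}w^{1/2}/\tr T^r$. By H\"older's inequality, $T(x,x)T^{r-1}(x,x)\le T^r(x,x)$, so $H(x,x)\le f(x)^2$ by (i). As $H\ge0$, we get $|H(x,y)|\le f(x)f(y)$.

Next, $wK_pH=HK_pw$, that is, $wH-Hw=HDw-wDH$. Dividing the $(x,y)$ entry by $\max(w(x),w(y))$, we find
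\[
(1-e^{-|\Delta(x,y)|})|H(x,y)|\le f(x)(Df)(y)+(Df)(x)f(y).
\]
Multiplication by $D(x,y)$ and summation give
\[
\sum_{x,y}D(x,y)|H(x,y)|\min(1,|\Delta(x,y)|)\ll\|Df\|_2^2\ll1/p.
\]
If $|\Delta(x,y)|>6(\log p)/s$, then $|H(x,y)|\le p^{-3}(f(x)^2+f(y)^2)$. Consequently,
\[
\sum_{x,y}D(x,y)|H(x,y)|\min(1,\Delta(x,y)^2)\ll\delta.
\]
This proves (iii), since $1-\varphi(\theta)=\sum_{x,y}D(x,y)H(x,y)(1-\cos(\theta\Delta(x,y)))$.
\end{proof}

Part (iii) allows us to cut the support into pieces on which $w$ is almost constant, while disturbing the eigenvectors very little.

\begin{lemma}\label{cut}
Let $K$ and $w$ be as at the start of this section, and suppose that $1-\varphi(\theta)\ll(1+\theta^2)\gamma^{12}$ with $0<\gamma\le1$. Then the real line can be partitioned into intervals of length $\gamma^3$ so that the following holds. Call the preimages of these intervals under $\log w$ cells, and let $A$ be the cell containing $x$. Then
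\[
q:=\frac{\langle T1_A\psi_j,1_A\psi_j\rangle}{\tau_j\|1_A\psi_j\|_2^2}\qquad\text{satisfies}\qquad\E(q-1)^2\ll\gamma^3.
\]
\end{lemma}

\begin{proof}
Put $W=\gamma^3$, $\widetilde T=\sum_A1_AT1_A$, and $\eta=1-\tr(\widetilde TT^{r-1})/\tr T^r$. If the partition is translated uniformly at random, then $x$ and $y$ lie in the same cell with probability $(1-|\Delta(x,y)|/W)_+$. By Fourier inversion, the average of $\eta$ is
\[
\int_{-\infty}^\infty(1-\varphi(\theta))\frac{1-\cos W\theta}{\pi W\theta^2}\,d\theta\ll\gamma^{12}+\int_0^\infty\frac{\min(1,\theta^2\gamma^{12})}{W\theta^2}\,d\theta\ll\gamma^3.
\]
Fix a partition with $\eta\ll\gamma^3$. By the Cauchy--Schwarz inequality,
\[
|q-1|\le\|1_A(\widetilde T\psi_j/\tau_j-\psi_j)\|_2/\|1_A\psi_j\|_2.
\]
Hence
\[
\E(q-1)^2\le\sum_j\rho_j\|\widetilde T\psi_j/\tau_j-\psi_j\|_2^2=\frac{\tr(\widetilde T^2T^{r-2})}{\tr T^r}-1+2\eta\le2\eta.
\]
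The last step uses H\"older's inequality and the fact that passing to a block diagonal part does not increase a Schatten norm.
\end{proof}

\section{Proof of Theorem~\ref{order}}\label{proof2}

Only the lower bound remains. We may assume that $N$ is large, because $\Lambda(N,k)\ge1$ and $Z(N,k)\ll N$. We have $\log L\le R\le L$. Let $C_0\ge1$ be a constant to be fixed in Step 5. Until then, implied constants do not depend on $C_0$, provided that $N$ is large in terms of $C_0$.

\subsection*{Step 1: Reduction to a finite problem}
We use $\eps$ and $b:=1/r$ as parameters, in the rectangle
\[
\Omega:=[L^{-2},L^{-1/3}]\times[L^{-2},1/4].
\]
There $2\le s\le L^2$ and $Y\le L^4$. Put $M:=s_0+10\log L$; only primes $p\le e^M$ will be used. For $p>L^{1/3}$, we call all weights on $\{0,\dots,p-1\}$ admissible. For $p\le L^{1/3}$, only the constant weights on this set are admissible. Define
\[
\phi_p:=\max_{w\text{ admissible}}\log\frac{\|T_p(w)\|_r}{\|w\|_s},\qquad\Phi_0:=\sum_{p\le e^M}\phi_p.
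\]

For $p\le L^{1/3}$, \eqref{box} and the bound $\kappa_p\le\|P_p\|_r$ give
\[
0\le\log\kappa_p-\phi_p\le\eps\log p+O(p^{-3/2}).
\]
For larger $p$, average the block diagonal parts of $K_p$ over the $p$ partitions of $\Z$ into intervals of length $p$. The result is the Toeplitz matrix with symbol \eqref{fejer}, where $m=p$, and so it dominates $e^{-O(p^{-3/2})}K_p$. Each corresponding block diagonal part of $T_p(w)$ has norm at most $e^{\phi_p}\|w\|_s$, since $r>s$. Hence $0\le\log\kappa_p-\phi_p\ll p^{-3/2}$. Finally, Lemma~\ref{large} gives $\log\kappa_p\ll s/(p\log p)$ for $p>e^M$. Thus, on $\Omega$,
\begin{equation}\label{trunc}
\Phi_0\ge-O(1),\qquad\Phi=\Phi_0+O(1+s/M).
\end{equation}
As $M\ge\log s$, Lemma~\ref{product} holds for $\Phi_0$ as well.

\subsection*{Step 2: Choice of the parameters}
Let $(\eps,b)$ minimize
\[
\Psi:=\eps L+bR+\Phi_0-C_0\log(\eps L)-C_0\log(bR)
\]
on $\Omega$. The logarithmic terms will leave room for rounding errors. Testing with $s=s_0$ and $Y=L\log L$, we get $\Psi\le(2+o(1))\sqrt{RV}$ from \eqref{facts} and Lemma~\ref{optimize}. Since $t/2-C_0\log t$ is bounded below, at the minimum we have
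\[
\tfrac12(\eps L+bR)+\Phi_0\le(2+o(1))\sqrt{RV}.
\]
Hence $\eps\ll L^{-1/2}$ and $s\gg s_0$, so that $\Phi_0\sim sU$ and $\Theta\le5\sqrt{RV}$. Lemma~\ref{optimize} and \eqref{trunc} now give
\begin{equation}\label{saddle}
s\asymp s_0,\qquad\Phi=\Phi_0+O(1),\qquad M\ll s+\log L\ll s^3.
\end{equation}

For a maximizing admissible $w$, normalized by $\|w\|_s=1$, the gradient of $\log(\|T_p(w)\|_r/\|w\|_s)$ with respect to $(\eps,b)$ is $-(\E I,\E(I-J))$. Indeed, $\E I$ and $\E J$ are the entropies of $w^s$ and of $(\rho_j)$. Both coordinates of the gradient are nonpositive. This follows from Lemma~\ref{extremal}(i) if $p>L^{1/3}$, and from $I=\log p\ge\E J$ otherwise.

By Danskin's theorem \cite{Da}, a one-sided directional derivative of the maximum of a compact family of $C^1$ functions is the largest of the corresponding derivatives of the maximizers. Hence $\Psi$ decreases as we move inward from the sides $\eps=L^{-2}$ and $b=L^{-2}$. The other two sides are excluded by $\eps\ll L^{-1/2}$ and $b\le1/s=o(1)$. The minimum is therefore interior, and all directional derivatives there are nonnegative.

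By separation of convex sets, $(L-C_0/\eps,R-C_0/b)$ is then a sum over $p$ of convex combinations of the vectors $(\E I,\E(I-J))$ belonging to maximizers. In other words, we can choose the maximizers $w_p$ independently at random, each among finitely many, so that
\begin{equation}\label{mean}
\sum_{p\le e^M}\E\xi_p=(\eps L-C_0,\ R/r-C_0).
\end{equation}
Here $\xi_p$ is the variable $\xi$ for $w_p$. From now on, expectations include the choice of the weights.

Put $\delta_p:=(\log p)/(Mp)$. We claim that
\begin{equation}\label{local}
\E|\xi_p-\E\xi_p|^2\ll\frac1p,\qquad\E|\xi_p-\E\xi_p|^4\ll\delta_p+\frac1{p^2},\qquad1-\varphi_p(\theta)\ll(1+\theta^2)\delta_p.
\end{equation}
For $p>L^{1/3}$ this follows from Lemma~\ref{extremal}, since $M\ll s+\log p$ and $M\le p^2$. For $p\le L^{1/3}$, the variable $I$ is constant, $J/r$ varies by $O(p^{-1/2})$, and $\varphi_p=1$.

\subsection*{Step 3: Blocks of primes}
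The bounds for the variances in \eqref{local} have an unbounded sum, so we treat the primes in blocks. List the primes $p\le e^M$ in decreasing order, and cut the list into blocks $\cP_1,\dots,\cP_n$. We close $\cP_i$ as soon as $v_i:=\sum_{p\in\cP_i}1/p$ reaches $ci^{-2/3}$, or the list ends. Here $c$ is a small absolute constant. Then $v_i\le ci^{-2/3}+1/\min\cP_i$, so $\sum v_i^2\ll1$.

Define $\gamma_i$ by $\gamma_i^{12}=\sum_{p\in\cP_i}\delta_p$. We have $\gamma_i^{12}\le c+1/M\le2c$. By Mertens' theorem, $\log p\ll M\exp(-3ci^{1/3})$ for $p$ in $\cP_i$, and hence $\gamma_i^{12}\ll\exp(-3ci^{1/3})$. Also $\gamma_i^{12}\gg v_i/M\ge cn^{-2/3}/M$; for the last block this holds because it contains the prime $2$. Thus, with constants depending on $c$,
\begin{equation}\label{blocks}
n\ll(\log s)^3,\qquad\sum_i\gamma_i\ll1,\qquad\log(1/\gamma_i)\ll\log s.
\end{equation}

Fix a block $\cP_i$, and use the notation of Section~\ref{weights} for $w=\bigotimes_{p\in\cP_i}w_p$. Since $1-\varphi\le\sum(1-\varphi_p)$, Lemma~\ref{cut} applies with $\gamma=\gamma_i$ for each value of $w$. We observe the outcome
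\[
\omega_i:=(w,A,m),\qquad m:=\lfloor J\rfloor,
\]
where $A$ is the cell containing $x$. Let $\bar I,\bar J,\bar q$ be the conditional expectations of $I,J,q$ given $\omega_i$, and put
\[
\alpha:=\PP(A\mid w),\qquad\beta:=\PP(m\mid w,A),\qquad\zeta_i:=\Big(\eps\bar I,\frac{\bar I-\bar J}r\Big)-\sum_{p\in\cP_i}\E\xi_p.
\]
Then $\E\zeta_i=0$. By Jensen's inequality, independence, and \eqref{local},
\begin{equation}\label{fourth}
\sum_i\E|\zeta_i|^4\ll\sum_iv_i^2+\sum_{p\le e^M}(\delta_p+p^{-2})\ll1.
\end{equation}

Next we show that $\alpha$ and $\beta$ are rarely very small. An integer-valued variable with second moment $t$ has entropy $O(\log(2+t))$. Given $w$, the cells correspond to intervals of values of $I$ of length $s\gamma_i^3$. Number these intervals consecutively, giving the number $0$ to the one containing $\E I$. As $I$ has variance $O(\eps^{-2})$, \eqref{blocks} shows that the conditional entropy $\E\log(1/\alpha)$ is $O(\log(1/\eps))$. Given $w$ and $A$, the value of $I$ is known to within $s<r$, and $I-J$ has variance $O(r^2)$. So in the same way $\E\log(1/\beta)\ll\log r$. Since $\eps$ and $1/r$ are at most $1/s$,
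\begin{equation}\label{entropy}
\E\Big(\eps\log\frac1\alpha+\frac1r\log\frac1\beta\Big)\ll\frac{\log s}s.
\end{equation}

Call $\omega_i$ \emph{good} if
\[
|\zeta_i|\le C_1,\qquad|\bar q-1|\le\gamma_i,\qquad\eps\log\frac1\alpha+\frac1r\log\frac1\beta\le s^{-1/2}.
\]
By Lemma~\ref{cut}, the second condition fails with probability $O(\gamma_i)$, and this constant does not depend on $c$. We fix $c$ so small that this probability is at most $1/8$ and $\gamma_i\le1/2$. By \eqref{fourth}, we can fix $C_1\ge1$ so that the first condition fails with probability at most $1/8$. By \eqref{entropy}, the third fails with probability $O(s^{-1/3})$. Thus $\omega_i$ is good with probability at least $1/2$. Since $\E\zeta_i=0$,
\[
\sum_i|\E(\zeta_i\mid\omega_i\text{ good})|\ll\sum_i\big(\E|\zeta_i|^4+\gamma_i+s^{-1/3}\big)\ll1.
\]

We now use the Shapley--Folkman lemma \cite{St}. It says that, for sets $S_1,\dots,S_n$ in the plane, every point in the sum of their convex hulls can be written as $\sum z_i$, with $z_i$ in the convex hull of $S_i$ for all $i$, and $z_i$ in $S_i$ for all but at most two $i$. Let $S_i$ be the set of values of $\zeta_i$ at good outcomes. Replacing the two exceptional terms by points of $S_i$ changes the sum by at most $4C_1$. So we can fix good outcomes $\omega_1,\dots,\omega_n$ such that
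\begin{equation}\label{SF}
\Big|\sum_i\zeta_i\Big|\ll1.
\end{equation}

\subsection*{Step 4: From outcomes to sets}
Write the chosen outcome as $\omega_i=(w,A_i,m)$, and put
\[
N_i:=\alpha\exp(\bar I+s\gamma_i^3),\qquad k_i:=\alpha\beta e^m.
\]
We have $|I-\bar I|\le s\gamma_i^3$ on $A_i$. Also $\alpha=\sum_{x\in A_i}w(x)^s$, by Lemma~\ref{extremal}(i) and because the primes $p\le L^{1/3}$ contribute a constant to $I$. Hence $|A_i|\le N_i$. The matrix
\[
Q:=\sum_{j:\ \lfloor-\log\rho_j\rfloor=m}e^m\rho_j\,(1_{A_i}\psi_j)(1_{A_i}\psi_j)^*
\]
satisfies
\[
0\le Q\le1_{A_i},\qquad\tr Q=k_i,\qquad\tr(TQ)\ge k_i\,\bar q\,\|T\|_r\,e^{-(m+1)/r}.
\]
The restriction of $T$ to $A_i$ is $w^{1/2}G_{A_i}w^{1/2}$. Its eigenvalues are at most those of $G_{A_i}$ multiplied by $\max_{A_i}w\le\exp(-\bar I/s+\gamma_i^3)$. Since $\omega_i$ is good, we obtain, with $\eta_i:=\gamma_i+s^{-1/2}$,
\begin{gather*}
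\log\sigma(A_i,k_i)\ge\sum_{p\in\cP_i}\phi_p+\eps\bar I+\frac{\bar I-\bar J}r-O(\eta_i),\\
\eps\log N_i=\eps\bar I+O(\eta_i),\qquad\frac1r\log\frac{N_i}{k_i}=\frac{\bar I-\bar J}r+O(\eta_i).
\end{gather*}

\subsection*{Step 5: Conclusion}
Let $A'=A_1\times\cdots\times A_n$, viewed as a set of integers, and put $N'=\prod N_i\ge|A'|$ and $k'=\prod k_i$. Taking tensor products of test matrices gives $\sigma(A',k')\ge\prod\sigma(A_i,k_i)$. By \eqref{blocks}, $\sum\eta_i\ll1$. Summing the relations of Step 4 and using \eqref{saddle}, \eqref{mean}, and \eqref{SF}, we get
\begin{gather*}
\log\sigma(A',k')\ge\eps L+R/r+\Phi-2C_0-O(1),\\
\eps\log N'=\eps L-C_0+O(1),\qquad\frac1r\log\frac{N'}{k'}=\frac Rr-C_0+O(1).
\end{gather*}
Now fix $C_0$ so large that $N'\le N$ and $N'/k'\le e^{-2r}N/k$. Replicating $A'$ exactly $\lfloor N/N'\rfloor$ times, we obtain a set $A$ of $N$ integers and a number $k''\ge e^rk$ such that
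\[
\sigma(A,k'')\gg Z^*:=\exp(\eps L+R/r+\Phi)\ge Z(N,k).
\]
On the other hand, \eqref{upper} gives
\[
k''\sigma(A,k'')\le k\sigma(A,k)+k''\lambda_k(A)\le kZ^*+k''\lambda_k(A).
\]
Since $k/k''\le e^{-r}=o(1)$, we conclude that $\lambda_k(A)\gg Z(N,k)$.\qed

\section{Proof of Theorem~\ref{bulk}}\label{proof3}

Write $F=F_L$ and $u=k/N$. We compare eigenvalues with values of $F$ by convexity arguments of the type introduced by Berezin \cite{Be}.

For the lower bounds, let $m=\lceil L^{2/3}\rceil$. For $y\le L$, let $A(y)$ be the set of divisors of $\prod_{p\le y}p^{m-1}$. By the prime number theorem, $|A(y)|\le N^{2/3+o(1)}$. By \eqref{box},
\begin{equation}\label{boxy}
\|G_{A(y)}\|_r\sim|A(y)|^{1/r}\|F_y\|_r
\end{equation}
uniformly in $y\le L$ and $r\ge1$. Let $f_z$ now denote the tensor product over $p\le L$ of the vectors in \eqref{fejer}. The test matrices $Q=|A(L)|\int_Ef_zf_z^*$, with $E$ of measure $u$, show that $\sigma(A(L),u|A(L)|)\ge(1-o(1))F^{**}(u)$. Replicas of $A(L)$ can fill all but $o(N)$ of the $N$ places. This proves the lower bounds in \eqref{bulk1} and \eqref{bulk2}.

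For the upper bounds, let $|A|=N$. Split $A$ into fibers $A_x$ according to the vector $x$ of exponents of the primes $p\le L$. Let $K'$ be the tensor product of the $K_p$ over the larger primes occurring in $A$, and put
\[
B:=\bigoplus_xK'^{1/2}1_{A_x}K'^{1/2},\qquad X:=\Big(\bigotimes_{p\le L}K_p\Big)\otimes\Id.
\]
Then $B$ has rank $N$, and $G_A$ has the same nonzero eigenvalues as $X^{1/2}BX^{1/2}$.

Set $\nu=(\log L)^{2/3}$, and define $s$ by $1/s-1/\nu=1/(L\log L)$. For this pair, $L\le Y\le L(\log L)^2$. As in the proof of Lemma~\ref{product}, $\sum_{p>L}\log\kappa_p(s,\nu)\ll\nu\log_2L/\log L$. Applying Lemma~\ref{king} to each fiber, we get
\[
\|B\|_\nu\le hN^{1/\nu},\qquad h:=1+(\log L)^{-1/4}.
\]
Hence $\|B\|_r\le hN^{1/r}$ for $1\le r\le\nu$, and \eqref{LT2} completes the proof of \eqref{bulk2}.

Let $\Pi$ be the projection onto the range of $B$, and let $B'=(B/h-\Id)_+$. Both are block diagonal, and $B\le h(\Pi+B')$. The inequality $(t-1)_+\le(r/\nu)t^{\nu/r}$ shows that $\|B'\|_r\le(r/\nu)N^{1/r}$ for $1\le r\le\nu$. Choose $\lambda>0$ so that $\{F\ge\lambda\}$ has measure $u$. By Jensen's inequality, the sum of the $k$ largest eigenvalues of $\Pi X\Pi$ is at most
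\[
k\lambda+\tr\big(\Pi(X-\lambda)_+\big)=k\lambda+N\int(F-\lambda)_+=kF^{**}(u).
\]
Such sums are subadditive, so \eqref{LT2} gives
\[
\sigma(A,k)\le hF^{**}(u)+h\,\frac r\nu\,u^{-1/r}\|F\|_r.
\]
Put $r_0=\sqrt{\log L}$ and $v=\log_2L$. Since $r_0/\nu=e^{-v/6}$, it suffices to find $r$ in $[1,r_0]$ with
\begin{equation}\label{tilt}
u^{-1/r}\|F\|_r\le e^{O(\sqrt v)}F^{**}(u).
\end{equation}

Under the probability measure with density $F^r/\int F^r$, the function $\log F$ is a sum of independent terms of size $O(p^{-1/2})$. With probability at least $1/2$, it therefore lies within $d:=C\sqrt v$ of its mean $\mu(r)$, where $C$ is absolute. By Jensen's inequality and \eqref{moments}, $\mu(r_0)\ge\log\|F\|_{r_0}\sim r_0v$. By Markov's inequality and $R\le r_0^2$,
\[
\log\lambda\le2R/r_0+\log\|F\|_{r_0/2}=(1/2+o(1))r_0v<\mu(r_0)-d.
\]
If $\log\lambda\le\mu(1)-d$, then $uF^{**}(u)\ge1/2$, and \eqref{tilt} holds with $r=1$. Otherwise, by continuity, $\log\lambda=\mu(r)-d$ for some $r$ in $[1,r_0]$. Then $\int F^r\le2u(\lambda e^{2d})^r$, and \eqref{tilt} follows from $\lambda\le F^{**}(u)$.\qed

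\section{Proof of Theorem~\ref{main} and of the corollaries}\label{proof1}

\begin{proof}[Proof of Theorem~\ref{main}]
If $R\ge\log L$, then $V=o(R)$, and the result follows from Theorem~\ref{order} and Lemma~\ref{optimize}. So let $R\to\infty$ with $R\le\log L$. Then $V\sim\log_2L$. The asserted main term is
\[
g(R,V):=\min_{r\ge1}\big(R/r+(r-1)V\big),
\]
which is nondecreasing in both variables and homogeneous of degree one. By \eqref{bulk2} and \eqref{moments},
\[
\log\Sigma(N,k)\le R/r+(r-1)\log_2L+O(r\log_2(3r))\qquad(1\le r\le\sqrt{\log L}).
\]
The choice $r=\max(1,\sqrt{R/V})$ gives the upper bound $(1+o(1))g(R,V)$.

For the lower bound, fix a small $\eta>0$. Define $v$, $y$, and $r$ by
\[
v=\log_2y=(1-2\eta)\min(R,V),\qquad r^2v=(1-\eta)R.
\]
Then $y\le L$, $r^2\ge1+\eta$, and $\log_2(3r)=o(v)$. Write $G=G_{A(y)}$. For each fixed $a$ sufficiently close to $1$, \eqref{boxy} and \eqref{moments} give
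\[
\log\big(|A(y)|^{-1}\tr G^{ar}\big)=(a^2r^2-ar)v+o(r^2v).
\]
Take $a=1\pm t$ with $t>0$ small and fixed. By Markov's inequality, the eigenvalues $\lambda$ with $|\log\lambda-(2r-1)v|>2trv$ contribute to $\tr G^r$ a proportion at most $\exp(-(t^2+o(1))r^2v)=o(1)$. Hence almost all of $\tr G^r$ comes from eigenvalues with $\log\lambda=(2r-1)v+o(rv)$. Their number is
\[
|A(y)|\exp(-(1+o(1))r^2v)\ge2e^{-R}|A(y)|.
\]
Replication produces at least $k$ such eigenvalues for a set of $N$ integers. Finally,
\[
(2r-1)v=g((1-\eta)R,v)\ge(1-2\eta)g(R,V),
\]
and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
For $k=1$ we have $R=L$ and $V=2\log_2L/\log L$. By Lemma~\ref{optimize}, the infimum defining $Z(N,1)$ may be restricted to $s\asymp s_0$. There $\log s^2=\log L+O(\log_2L)$, so $\inf_{Y>s^2}U(s,Y)=V+O(1/\log L)$. Lemma~\ref{product} gives
\[
\log Z(N,1)=\inf_{s\asymp s_0}\Big(\frac Ls+s\big(V+O(1/\log L)\big)\Big)=2\sqrt{L\big(V+O(1/\log L)\big)}.
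\]
Replication shows that $\Gamma(n)\le2\Gamma(N)$ for $n\le N$. Thus Theorem~\ref{order} and \eqref{ABS} give $\log\Gamma(N)=\log Z(N,1)+O(\log L)$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
By Parseval's identity, $\int P_p^r=(1-1/p)^r\sum_{j\ge0}d_r(p^j)^2p^{-j}$. Now apply \eqref{bulk2} and Mertens' theorem.
\end{proof}

\section{Concluding remarks}\label{remarks}

\noindent 1. For $k>N/\log N$ we have an asymptotic formula for $\Sigma(N,k)$, but only for the logarithm of $\Lambda(N,k)$. The two quantities may well have different orders there. When $R\le V$, the approximately log-normal distribution of $F_y$ suggests that $\Lambda(N,k)\asymp N/(k\sqrt R)$. The upper bound would be a matrix analogue of Talagrand's convolution conjecture, recently settled for the Boolean cube in \cite{LGF}. We have not proved it.
\vspace{2mm}

\noindent 2. Steps 1 and 3 of Section~\ref{proof2} each lose a constant factor. Our argument therefore does not give an asymptotic formula for $\Lambda(N,k)/Z(N,k)$, nor does it show how this ratio varies with $k$.

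\end{document}
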